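# A short proof of the quantitative Morse lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a $\delta$-hyperbolic metric space, a $(\lambda,c)$-quasi-geodesic is within Hausdorff distance $(\lambda^2+\frac12)(c+6\delta)$ of any geodesic joining its endpoints. The proof repeatedly trims the end of the quasi-geodesic that is farther from a base point, and sums one geometric series. Its only tool is Frink's chain inequality, whose short proof is included. The bound improves the bound $92\lambda^2(c+\delta)$ of Gouëzel and Shchur, and its coefficient of $c$ is best possible for every $\lambda$.

## 1. Introduction

In a metric space $(X,d)$, the Gromov product at a point $o$ is
$$(x|y)_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big).$$
The space is *$\delta$-hyperbolic* if
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta\qquad\text{for all }o,x,y,z\in X.\tag{1}$$
For $\lambda\ge1$ and $c\ge0$, a *$(\lambda,c)$-quasi-geodesic* is a map $f:[a,b]\to X$ such that
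$$\lambda^{-1}|s-t|-c\le d(f(s),f(t))\le\lambda|s-t|+c\qquad\text{for all }s,t\in[a,b].$$
We do not assume that $X$ is geodesic or that $f$ is continuous.

### Previous results

The Morse lemma bounds the distance from a quasi-geodesic to a geodesic with the same endpoints in terms of $\lambda,c,\delta$ alone. The classical proofs do not give the right dependence on $\lambda$. For example, the usual argument by exponential divergence loses a factor $\log\lambda$; see the discussion in [6, §5.1].

Shchur [6, Theorem 1] stated a bound of the optimal order,
$$\lambda^2(A_1c+A_2\delta),$$
with $A_1=312$ and $A_2\approx3.8\cdot10^4$. Gouëzel found a gap in the proof. Gouëzel and Shchur [3] repaired it, and bounded the Hausdorff distance by $92\lambda^2(c+\delta)$. The argument printed in [3] gives the constant $2460$, and an optimized version, verified in Isabelle/HOL, gives $92$.

To my knowledge, [3] has both the best previous bound and the simplest previous complete proof. That proof first embeds $X$ in a geodesic space by the Bonk–Schramm theorem and replaces $f$ by a Lipschitz path. It then uses three lemmas on projections to quasiconvex sets, including exponential contraction. These feed an induction over dyadic neighbourhoods of an auxiliary geodesic, which is nested inside an induction on the length of the parameter interval.

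### What is new

**Theorem.** *Let $X$ be a $\delta$-hyperbolic metric space. Let $f:[a,b]\to X$ be a $(\lambda,c)$-quasi-geodesic with image $Q$, and let $G$ be a geodesic segment from $f(a)$ to $f(b)$. Then the Hausdorff distance between $Q$ and $G$ satisfies*
$$d_H(Q,G)\le\big(\lambda^2+\tfrac12\big)(c+6\delta).$$

In particular, Shchur's theorem holds with $A_1=\frac32$ and $A_2=9$, and the constant $92$ in [3] can be replaced by $9$. Section 4 shows that the coefficient $\lambda^2+\frac12$ of $c$ is optimal. (If one prefers to define hyperbolicity by $\delta$-slim triangles, then (1) holds with $3\delta$, so only the coefficient of $\delta$ changes.)

The main contribution is the proof. It uses no embedding theorem, no modification of $f$, no projections and no quasiconvex sets.

Here is the idea. Take $\delta=1$ and fix $o$. Up to a factor $4$, the function $2^{-(x|y)_o}$ equals a function $D(x,y)$ satisfying the triangle inequality. Suppose that $x$ is at least as far from $o$ as $y$ is. Then moving $x$ by a bounded amount changes $\log D(x,y)$ by an amount exponentially small in $d(x,y)$. So we shorten the quasi-geodesic step by step, always at the end farther from $o$, and the total change is bounded by a geometric series.

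**Credit.** The function $D$ comes from Frink's chain construction [1] (see also [5]), which is the standard way to build visual metrics [2, Chapter 7]. Nica and Špakula [4] derive exponential estimates similar to (4) below in spaces where $e^{-\varepsilon(x|y)_o}$ itself satisfies the triangle inequality. The plan of shrinking the parameter interval while tracking the Gromov product of the endpoints, with exponentially summable losses, is in [3]. The new step is to track $\log D$ and always cut the farther end.

## 2. Preliminaries

A $\delta$-hyperbolic space is $\delta'$-hyperbolic for every $\delta'>\delta$, so it suffices to prove the theorem for $\delta>0$. Replacing $d$ by $d/\delta$, $f(t)$ by $f(\delta t)$, and $c$ by $c/\delta$, **we assume that $\delta=1$** in Sections 2 and 3.

Fix $o\in X$, and write $|x|=d(o,x)$ and $(x|y)=(x|y)_o$. The triangle inequality gives $(x|y)\le\min\{|x|,|y|\}$. We need two standard facts.

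**Lemma 1.** *If $G$ is a geodesic from $x$ to $y$, then $d(o,G)\le(x|y)+2$.*

*Proof.* The continuous function $p\mapsto(x|p)-(p|y)$ is nonnegative at $x$ and nonpositive at $y$, so it vanishes at some $p\in G$. By (1), $(x|p)=(p|y)\le(x|y)+1$. Since $d(x,p)+d(p,y)=d(x,y)$, we get
$$|p|=(x|p)+(p|y)-(x|y)\le(x|y)+2.\qquad\square$$

Put $\rho(x,y)=2^{-(x|y)}$, so that (1) reads
$$\rho(x,z)\le2\max\{\rho(x,y),\rho(y,z)\}.\tag{2}$$
Define
$$D(x,y)=\inf\Big\{\sum_{i=1}^n\rho(z_{i-1},z_i)\ :\ n\ge1,\ z_i\in X,\ z_0=x,\ z_n=y\Big\}.$$
Reversing and concatenating chains shows that $D$ is symmetric and satisfies the triangle inequality.

**Lemma 2 (Frink).** *We have $\frac14\rho\le D\le\rho$. Equivalently, the function $P=-\log_2D$ satisfies*
$$(x|y)\le P(x,y)\le(x|y)+2.\tag{3}$$

*Proof.* Taking $n=1$ gives $D\le\rho$. For the other bound we must show that $\rho(z_0,z_n)\le4\sum_i\rho(z_{i-1},z_i)$ for every chain with $n\ge2$.

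Lay intervals of lengths $\rho(z_{i-1},z_i)$ end to end on a line. Let $m_1<\dots<m_n$ be their midpoints, and put $W=m_n-m_1$. We prove the stronger bound $\rho(z_0,z_n)\le4W$ by induction on $n$.

Choose $1\le k<n$ with $m_k\le\frac12(m_1+m_n)\le m_{k+1}$. Then $\rho(z_0,z_k)\le2W$. Indeed, if $k=1$, this holds because $[m_1,m_n]$ contains half of the first interval. If $k\ge2$, induction gives $\rho(z_0,z_k)\le4(m_k-m_1)\le2W$. Symmetrically, $\rho(z_k,z_n)\le2W$. Now apply (2). $\square$

## 3. Proof of the theorem

### Step 1. Moving the farther point

Let $x,x',y\in X$ with $|x|\ge|y|$. Then
$$2(x'|y)-2(x|x')=|y|-|x|+d(x,x')-d(x',y)\le d(x,x')-d(x',y).$$
So the triangle inequality for $D$ and Lemma 2 give
$$\left|\frac{D(x,y)}{D(x',y)}-1\right|\le\frac{D(x,x')}{D(x',y)}\le4\cdot2^{(d(x,x')-d(x',y))/2}.\tag{4}$$

### Step 2. Trimming

Put $\tau=2/\lambda$ and $L=2\lambda(c+4)$. Start with the interval $[a,b]$ and apply the following rule.

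> While the current interval has length at least $L+\tau$, cut off a piece of length $\tau$ at the end whose image under $f$ is farther from $o$. Break ties arbitrarily.

After finitely many cuts, possibly none, we reach an interval $[s,t]$ of length less than $L+\tau$. Thus
$$\tfrac12\lambda(t-s)\le\lambda^2(c+4)+1.\tag{5}$$
We claim that
$$\big|(f(a)|f(b))-(f(s)|f(t))\big|\le2\lambda^2+2.\tag{6}$$
We will twice use the convexity inequality $2^{-u}\le1-u/2$, valid for $0\le u\le1$.

Number the cuts backwards by $k=0,1,2,\dots$, so that the interval left by cut $k$ has length at least $L+k\tau$. In $X$, this cut replaces an endpoint $x$ by a point $x'$ and keeps the other endpoint $y$, where
$$|x|\ge|y|,\qquad d(x,x')\le\lambda\tau+c=c+2,\qquad d(x',y)\ge\frac{L+k\tau}{\lambda}-c=c+8+\frac{2k}{\lambda^2}.$$
Put $u_k=2^{-k/\lambda^2}$. By (4), the ratio $D(x,y)/D(x',y)$ lies in
$$[\,1-u_k/2,\ 1+u_k/2\,]\subset[\,2^{-u_k},\ 2^{u_k}\,].$$
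Hence $|P(x,y)-P(x',y)|\le u_k$. Summing over the cuts,
$$\big|P(f(a),f(b))-P(f(s),f(t))\big|\le\sum_{k\ge0}2^{-k/\lambda^2}=\frac1{1-2^{-1/\lambda^2}}\le2\lambda^2.$$
Together with (3), this proves (6).

### Step 3. Conclusion

So far the base point $o$ was arbitrary. We now take it on $Q$, and then on $G$.

*Let $o=f(z)\in Q$.* If $z\in[s,t]$, the quasi-geodesic inequalities give
$$|f(s)|+|f(t)|\le\lambda(t-s)+2c,\qquad d(f(s),f(t))\ge\lambda^{-1}(t-s)-c.$$
By (5), therefore,
$$(f(s)|f(t))\le(1-\lambda^{-2})\,\tfrac12\lambda(t-s)+\tfrac32c\le(\lambda^2-1)(c+4)+1+\tfrac32c.$$
If instead $z$ was removed by some cut, then at that cut $|y|\le|x|\le\lambda\tau+c=c+2$. Every cut keeps the nearer endpoint, so
$$(f(s)|f(t))\le\min\{|f(s)|,|f(t)|\}\le c+2.$$
In both cases $(f(s)|f(t))\le\lambda^2(c+4)+\frac c2-2$. Lemma 1 and (6) now give
$$d(o,G)\le(f(a)|f(b))+2\le\lambda^2(c+6)+\tfrac c2+2.$$
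This already proves Shchur's theorem.

*Let $o\in G$.* Then $(f(a)|f(b))=0$, so (6) gives $(f(s)|f(t))\le2\lambda^2+2$. Using (5),
$$d(o,Q)\le\frac{|f(s)|+|f(t)|}{2}=(f(s)|f(t))+\frac{d(f(s),f(t))}{2}\le\lambda^2(c+6)+\tfrac c2+3.$$

Hence $d_H(Q,G)\le\lambda^2(c+6)+\frac c2+3=(\lambda^2+\frac12)(c+6)$. $\blacksquare$

## 4. Sharpness

The following examples are not needed for the proof. Both are variations on the back-and-forth path of [6, §6.2].

**The coefficient of $c$ is exact.** Let $\lambda\ge1$ and $c>0$. Start with the segment $[0,\lambda^2c]$. For each $t\in[-\lambda c,\lambda c]$, attach a separate segment of length $c/2$ at the point $\lambda|t|$, and let $f(t)$ be its free end. The resulting space is a real tree, so it is $0$-hyperbolic. For $s\ne t$,
$$d(f(s),f(t))=c+\lambda\big||s|-|t|\big|.$$
This is at most $\lambda|s-t|+c$. It is also at least $c\ge\lambda^{-1}|s-t|-c$. So $f$ is a $(\lambda,c)$-quasi-geodesic.

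The geodesic $G$ between its endpoints consists of the two segments attached at $\lambda^2c$. Therefore $d(f(0),G)=(\lambda^2+\frac12)c$, and equality holds in the theorem. Taking $\lambda=1$ shows that $A_1=\frac32$ is the least possible constant in Shchur's formulation.

**The term $\lambda^2\delta$ is needed even when $c=0$.** Let $X=\mathbb R\times[-\delta/2,\delta/2]$ with the maximum metric. Condition (1) is equivalent to
$$d(x,z)+d(y,o)\le\max\{d(x,y)+d(z,o),\ d(y,z)+d(x,o)\}+2\delta.$$
In $\mathbb R$ this holds without the error term. Each distance in $X$ exceeds the distance between first coordinates by an amount in $[0,\delta]$, so $X$ is $\delta$-hyperbolic.

The map $f(t)=(\lambda|t|,\,t/\lambda)$, for $|t|\le\lambda\delta/2$, is a $(\lambda,0)$-quasi-geodesic. The vertical segment joining its endpoints is a geodesic at distance $\lambda^2\delta/2$ from $f(0)$. So the coefficient of $\delta$ in the theorem is optimal up to a universal factor. We do not claim that the number $6$ is optimal.
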